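# EXACT MINIMAX LOCALIZATION OF SPARSE HIGH-DIMENSIONAL CHANGE-POINTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately a change-point can be located when it affects at most $s$ of $N$ normal sequences. The detection threshold of this model is known. The optimal location error above the threshold has been open, with a polynomial gap between the upper and lower bounds. We show that the $N$ sequences are asymptotically as informative as one sequence with known means and a smaller, effective jump. We start with an oracle lower bound. We next propose a pooled scan-CUSUM algorithm that attains it without knowing the sparsity or the size of the change. This gives the minimax risk, with its exact constant, for every bounded monotone loss, whenever the optimal error is smaller than the segment lengths by a polylogarithmic factor. We evaluate the effective jump and find several phases of localization. We then extend the algorithm to multiple change-points.

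## 1 Introduction

This paper is concerned with locating a change in mean that is common to some of $N$ sequences of length $T$. Let $s$ be the number of affected sequences and $\kappa$ the Euclidean norm of the jump, and let $m=\tau(T-\tau)/T$ for a change at $\tau$. For one sequence the optimal error is of order $\kappa^{-2}$. Hinkley (1970) and Ibragimov and Has'minskii (1981) developed the limit theory, and Verzelen, Fromont, Lerasle and Reynaud-Bouret (2023) showed that this order is attainable once the change is detectable. Chan (2023) bounded the accuracy of all algorithms by that of an oracle which knows a short block containing the change-point. He attained the oracle's no error probability with a scan-CUSUM algorithm, and proposed improving the estimates by learning an intensity function shared by many sequences.

Detection of a common change is well understood, see Chan and Walther (2015), Enikeeva and Harchaoui (2019) and Liu, Gao and Samworth (2021). Up to logarithmic factors it requires $m\kappa^2\ge\min(s,\sqrt N)$.

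Less is known about localization. Wang and Samworth (2018) proved a lower bound of order $\kappa^{-2}$. They nearly attained it by sparse projection when $m\kappa^2$ exceeds roughly $s\log N$, see also Kaul, Fotopoulos, Jandhyala and Safikhani (2021). Wang and Shao (2023) obtained an error of order $N/(m\kappa^4)$ for dense weak changes. Pilliat, Carpentier and Verzelen (2023) and Moen, Glad and Tveten (2024) obtained $\min(s,\sqrt N)\kappa^{-2}$, up to logarithmic factors, down to the detection threshold. Pilliat, Carpentier and Verzelen left open the problem of finding the true rate between this bound and $\kappa^{-2}$.

### 1.1 Contributions of this paper

We find the rate and also the exact minimax risk. The risk is asymptotically that of a single sequence with known means and jump $\Delta_*$, where $\Delta_*$ solves a one-dimensional variational problem. For example if $s=\sqrt N$ and $m\kappa^2=\frac14s\log N$, the optimal error is $N^{1/4+o(1)}\kappa^{-2}$. The bounds above place it only between $\kappa^{-2}$ and about $N^{1/2}\kappa^{-2}$.

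With $L=\log(N\log T)$, the result holds when $m\ge L^2$ and $\Delta_*^{-2}\le m/L^4$. For weaker signals we prove only that the error is at least of order $m/L^4$.

The plan comes from Chan (2023): a block oracle for the lower bound, a scan followed by CUSUM for the upper bound, and a shared distribution learned from all sequences. His oracle knows the means, which is too generous in high dimensions. Ours replaces the jump by its posterior mean, and what we share across sequences is the distribution of the jumps.

Projection on an estimated direction is due to Wang and Samworth (2018). Estimating posterior means by regressing one replicate on others appears in Ignatiadis, Saha, Sun and Muralidharan (2023). Exponents like those in Theorem 4(c) arise in sparse classification, see Donoho and Jin (2009).

### 1.2 Layout of the paper

In Section 2 we define the effective jump and give the lower bound. In Section 3 we propose the algorithm. In Section 4 we obtain and evaluate the minimax risk for sparse changes. In Section 5 we treat multiple change-points. The theorems are proved in Section 6 and the supporting lemmas in the Appendix.

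### 1.3 Notations

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\bar\Phi=1-\Phi$. Write $\#A$ for the size of a set $A$ and $\bar X_A$ for the average of $X(t)$ over $t\in A$. The letter $C$ denotes absolute constants.

Limits are taken as $T\to\infty$. Every other quantity may depend on $T$, so the results are uniform. We write $D\ge(1-o_p(1))\Delta$ if $P(D<(1-\eta)\Delta)\to0$ for each $\eta>0$. Let
$$L=\log(N\log T),\qquad h=L^{-0.6},\qquad \delta=L^{-1.2}.$$
All proofs remain valid if $L$ is replaced by a larger number.

## 2 Change-point model and the oracle bound

**Change-point model.** We observe vectors in $\mathbf R^N$,
$$X(t)=\mu+\theta\,\mathbf 1_{\{t>\tau\}}+\epsilon(t),\qquad 1\le t\le T,\tag{2.1}$$
with $\epsilon(t)$ i.i.d. ${\rm N}(0,I_N)$ and $\mu,\theta,\tau$ unknown. The loss of an estimator, possibly randomized, is $w(|\hat\tau-\tau|)$. Here $w$ is non-decreasing, $w(0)=0$ and $w\le1$.

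**Definitions.**

1. In the *single sequence problem* with known jump $\Delta$, we observe independent unit variance normals $x(t)$, $t\in\mathbf Z$. Their means are $-\Delta/2$ for $t\le\tau$ and $\Delta/2$ for $t>\tau$. Let $R(\Delta)$ be the minimax risk over $\tau\in\mathbf Z$. Let $R_b(\Delta)$ be the Bayes risk when $\tau$ is uniform on a given block of $b$ consecutive integers.

2. For a square integrable $U$ and an independent $Z\sim{\rm N}(0,1)$, let
$$v(U)=E\big[E(U\mid U+Z)^2\big].$$
Thus $EU^2-v(U)$ is the least mean squared error for estimating $U$ from $U+Z$.

3. For $\theta\in\mathbf R^N$ let $\theta_\circ$ be a coordinate of $\theta$ chosen uniformly at random. The *effective jump* $\Delta(\theta,m)\ge0$ is given by
$$\Delta^2(\theta,m)=\tfrac Nm\,v(\sqrt m\,\theta_\circ).$$

**Remarks.**

1. For the loss $w(i)=\mathbf 1_{\{i>0\}}$,
$$1-R(\Delta)=\exp\Big(-2\sum_{i=1}^\infty i^{-1}\bar\Phi(\tfrac{\sqrt i\,\Delta}2)\Big).\tag{2.2}$$
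This is the no error bound of Chan (2023).

2. For the loss $w(i)=\mathbf 1_{\{i>r\}}$ with integer $r\ge0$,
$$\bar\Phi\big(\tfrac\Delta2\sqrt{2r+1}\big)\le R(\Delta)\le2e^{-(r+1)\Delta^2/32}.\tag{2.3}$$
Hence for bounded $\Delta$, the risk $R(\Delta)$ corresponds to an error of exact order $\Delta^{-2}$. Both displays are checked in Appendix A.

**Theorem 1.** *Let $1\le t_0<T$, $m=t_0(T-t_0)/T$ and $m\Delta^2\ge L^4$. Let $\theta_1,\dots,\theta_N$ be independent random variables, confined to intervals whose largest length is $o(\Delta)$, such that*
$$\frac1m\sum_{n=1}^Nv(\sqrt m\,\theta_n)\le(1+o(1))\Delta^2.$$
*Let $\mu=-(1-t_0/T)\theta$. Under* (2.1) *every estimator satisfies*
$$\max_{t_0\le\tau\le t_0+m/L^3}Ew(|\hat\tau-\tau|)\ge R(\Delta)-o(1).$$

## 3 Optimality for an arbitrary jump vector

The algorithm uses observations away from a window to sort the sequences into groups with similar scores. It then pools each group to detect and locate a change inside the window.

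**Definitions.**

1. Scores. For disjoint intervals $A$ and $B$ let
$$Z(A,B)=\big(\tfrac1{\#A}+\tfrac1{\#B}\big)^{-1/2}(\bar X_B-\bar X_A)\in\mathbf R^N.$$

2. Pooling. Group the sequences $n$ by the value of $\lfloor Z_n(A,B)/h\rfloor$. Let $K$ be the number of groups. Let $\Pi$ be the orthogonal projection that replaces each coordinate by the average over its group.

3. Scan statistics. For a window $I$ lying between $A$ and $B$, let $I'$ be its first $\lfloor\#I/2\rfloor$ points and $I''$ the rest. Define
$$S(A,I,B)=\|\Pi Z(I',I'')\|^2-2K.$$

If the mean is constant on $I$ then, given $\Pi$, the first term of $S$ is $\chi^2_K$. Since $Ee^{\chi^2_K/4}=2^{K/2}$, in this case
$$P(S(A,I,B)\ge x)\le e^{-x/4}.\tag{3.1}$$

**Algorithm.** Pooled scan-CUSUM.

1. Draw $\xi$ uniformly from $[0,1)$. Let $t_k=\lfloor T/(1+e^{-\delta(k+\xi)})\rfloor$ and $I_k=(t_k,t_{k+1}]$ for $k\in\mathbf Z$. Call $k$ admissible if $t_{k-1}\ge1$ and each of $I_{k-1},I_k,I_{k+1}$ has at least two points.

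2. Select the admissible $k$ maximizing $S_k=S((0,t_{k-1}],I_k,(t_{k+2},T])$. Let $\Pi$ be its projection.

3. With $\bar X_\pm=\bar X_{I_{k\pm1}}$, let $\hat\theta=\Pi(\bar X_+-\bar X_-)$ and $\hat\Delta=\|\hat\theta\|$. Define
$$x(t)=\hat\Delta^{-1}\big\langle\hat\theta,\,X(t)-\tfrac12(\bar X_++\bar X_-)\big\rangle,\qquad \Lambda(t)=\exp\Big(-\hat\Delta\sum_{t_k<r\le t}x(r)\Big).$$
Let $\hat\tau_0$ maximize $\Lambda$ on $[t_k,t_{k+1}]$.

4. Partition $\mathbf Z$ into blocks of length $b=\lceil\hat\Delta^{-2}\log L\rceil$ with a uniformly random shift. Let $G$ be the block containing $\hat\tau_0$, intersected with $[t_k,t_{k+1}]$. Output the smallest $\hat\tau\in G$ minimizing $\sum_{t\in G}w(|\hat\tau-t|)\Lambda(t)$.

If no $k$ is admissible the output is arbitrary.

**Theorem 2.** *Let $m=\tau(T-\tau)/T$ and $\Delta=\Delta(\theta,m)$. Under* (2.1), *if $m\ge L^2$ and $m\Delta^2\ge L^4$, then pooled scan-CUSUM satisfies*
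$$Ew(|\hat\tau-\tau|)\le R(\Delta)+o(1).$$

**Remarks.**

1. The algorithm uses no knowledge of $\theta$. For the no error loss its output is simply $\hat\tau_0$.

2. Suppose $\max_n|\theta_n|=o(\Delta)$ and the jumps are redrawn independently from the empirical distribution of $\theta$. By Theorem 1 the risk $R(\Delta)$ cannot then be improved, even by an estimator that knows this distribution.

## 4 Optimality for sparse changes

**Sparse change model.** Let $\limsup t_0/T<\frac12$, $1\le s\le N$ and $\kappa>0$. Let $\Theta$ consist of all $(\tau,\mu,\theta)$ such that $t_0\le\tau\le T-t_0$, $\|\theta\|\ge\kappa$ and $\theta$ has at most $s$ non-zero coordinates.

**Definitions.** Let $m=t_0(T-t_0)/T$, $q=s/N$ and $a=m\kappa^2/s$. Define
$$\omega(q,a)=\inf\Big\{\frac{v(U)}{qa}:P(U\ne0)\le q,\ qa\le EU^2<\infty\Big\},\qquad\Delta_*^2=\kappa^2\omega(q,a).\tag{4.1}$$
Since $v(U)\le EU^2$ we have $\omega\le1$.

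**Theorem 3.** (a) *If $m\ge L^2$ and $m\Delta_*^2\ge L^4$ then*
$$\inf_{\hat\tau}\sup_\Theta Ew(|\hat\tau-\tau|)=R(\Delta_*)+o(1),$$
*and pooled scan-CUSUM attains this risk.*

(b) *If $m\Delta_*^2<L^4$ then the minimax risk is at least $R(L^2/\sqrt m)-o(1)$.*

In particular, in case (a) the best guaranteed probability of no error is asymptotically (2.2) with $\Delta=\Delta_*$.

**Theorem 4.** (a) *$\frac{qa}{1+qa}\le\omega(q,a)\le qe^{a/2}\sinh a$, with equality on the left when $q=1$.*

(b) *$\omega(q,a)\ge1-(2+2\log\frac1q)/a$.*

(c) *Let $q\to0$ and $a/(2\log\frac1q)\to\rho\in(0,\infty)$. Then*
$$\omega(q,a)=\begin{cases}q^{1-2\rho+o(1)}&\text{if }\rho\le\frac13,\\ q^{(1-\rho)^2/(4\rho)+o(1)}&\text{if }\frac13\le\rho\le1,\\ 1-\rho^{-1}+o(1)&\text{if }\rho>1.\end{cases}$$

| Regime | Error scale $\Delta_*^{-2}$ |
|---|---|
| $s=N$ | $\kappa^{-2}+N/(m\kappa^4)$ |
| $m\kappa^2=o(s)$ | $(1+o(1))\,N/(m\kappa^4)$ |
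| $0<\rho\le\frac13$ | $\kappa^{-2}(N/s)^{1-2\rho+o(1)}$ |
| $\frac13\le\rho\le1$ | $\kappa^{-2}(N/s)^{(1-\rho)^2/(4\rho)+o(1)}$ |
| $\rho>1$ | $(1+o(1))\,\kappa^{-2}\rho/(\rho-1)$ |

Table 1: Phases of localization. In the last three rows $s=o(N)$ and $m\kappa^2\sim2\rho s\log(N/s)$.

**Example.** Let $s\sim N^{1-\beta}$ with $\frac12<\beta<1$, $a=2r\log N$ and $L=N^{o(1)}$. By Theorem 4(c), $m\Delta_*^2$ grows like a positive power of $N$ exactly when $r>\beta-\frac12$ for $\beta\le\frac34$, or $r>(1-\sqrt{1-\beta})^2$ for $\beta\ge\frac34$. This is the detection boundary for sparse normal means, see Donoho and Jin (2004). So the signal condition of Theorem 3(a) holds throughout the interior of the detectable region.

## 5 Estimation with multiple change-points

**Model and notations.** Let the mean jump by $\theta^j$ at $\tau_j$, where $0=\tau_0<\tau_1<\dots<\tau_{J+1}=T$. Define
$$m_j^{-1}=(\tau_j-\tau_{j-1})^{-1}+(\tau_{j+1}-\tau_j)^{-1},\qquad\Delta_j=\Delta(\theta^j,m_j).$$
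A window $(t,t']$ *covers* $\tau_j$ if $t<\tau_j<t'$. In this section $L=\log(NT)$.

**Estimation procedure.** The first step is a bottom-up search, as in Chan (2023) and Pilliat, Carpentier and Verzelen (2023).

1. Call a window $I$ significant if $S(A,I,B)\ge20L$ for some intervals $A$ and $B$ adjoining it on the left and right. Go through the significant windows in order of increasing length, keeping each one that is disjoint from those already kept. Let $\tilde\tau_1<\dots<\tilde\tau_{\hat J}$ be the midpoints of the kept windows, with $\tilde\tau_0=0$ and $\tilde\tau_{\hat J+1}=T$.

2. Draw independent uniform $\xi_1,\xi_2\in[0,1)$. For $x\ne y$ let $d=\delta\,2^{\lfloor\log_2|y-x|+\xi_1\rfloor}$. Define $r(x,y)$ by rounding $y-5\delta(y-x)$ down to the grid $d(\mathbf Z+\xi_2)$, and then down to an integer.

3. For the $i$th kept window, apply pooled scan-CUSUM to the observations in $(r(\tilde\tau_i,\tilde\tau_{i-1}),r(\tilde\tau_i,\tilde\tau_{i+1})]$.

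**Theorem 5.** *With probability tending to 1, every kept window covers a change-point. Suppose $m_i\ge2L^2$ and $m_i\Delta_i^2\ge2L^4$ for $i\in\{j-1,j,j+1\}\cap[1,J]$. Then with probability tending to 1 a kept window covers $\tau_j$ and no other change-point. Its estimate $\hat\tau$, defined arbitrarily if there is no such window, satisfies*
$$Ew(|\hat\tau-\tau_j|)\le R(\Delta_j)+o(1).$$

The lower bounds carry over. If the means outside $(\tau_{j-1},\tau_{j+1}]$ are held fixed, the observations there are uninformative, and Theorems 1 and 3 apply to this stretch.

## 6 Proofs

Lemmas 1–3 below are proved in Appendices A–C. We use two known identities. For square integrable $U$, let $Y_r=\sqrt r\,U+Z$ and $M(r)=E\,{\rm Var}(U\mid Y_r)$. Write $\mathcal I$ for mutual information. Then for $r>0$,
$$\mathcal I(U;Y_r)=\tfrac12\int_0^rM(z)\,dz,\qquad M'(r)=-E\big[{\rm Var}(U\mid Y_r)^2\big].\tag{6.1}$$
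These are due to Guo, Shamai and Verdú (2005) and Guo, Wu, Shamai and Verdú (2011) respectively. We also use that the total variation distance between ${\rm N}(x,I)$ and ${\rm N}(y,I)$ is at most $\|x-y\|$.

**Lemma 1.** (a) *Let $x(t)$ be independent unit variance normals, with means at most $-\Delta/4$ for $t\le\tau$ and at least $\Delta/4$ for $t>\tau$. Let $\hat\tau_0$ minimize their cumulative sum over an interval containing $\tau$. Then $P(|\hat\tau_0-\tau|\ge i)\le2e^{-i\Delta^2/32}$ and $E|\hat\tau_0-\tau|\le64/\Delta^2$.*

(b) *$R_b(\Delta)\le R(\Delta)\le R_b(\Delta)+64/(b\Delta^2)$.*

(c) *$R$ and $R_b$ are non-increasing, and $R((1-\eta)\Delta)\le R(\Delta)+C\sqrt\eta$ for $0<\eta\le\frac12$.*

**Lemma 2.** *Let $Y=U+Z$ and $g(y)=E(U\mid Y=y)$.*

(a) *$E[g'(Y)^2]\le CL\,(v(U)+N^{-1})$.*

(b) *$v(\sqrt r\,U)/r$ is non-decreasing in $r$, and for $r\ge1$,*
$$v(\sqrt r\,U)+N^{-1}\le r^{CL}\,(v(U)+N^{-1}).$$

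**Lemma 3.** *Let $u\in\mathbf R^N$ satisfy $V:=Nv(u_\circ)\ge L^4/2$. Let $\Pi$ and $K$ be obtained by pooling on scores distributed as ${\rm N}(u,I_N)$. Then $\|\Pi u\|^2\ge(1-o_p(1))V$, and $K\le5\|\Pi u\|/h$ with probability tending to 1.*

### 6.1 Proof of Theorem 1

Let $\Gamma(r)=r^{-1}\sum_nv(\sqrt r\,\theta_n)$ and $b=\lceil L/\Delta^2\rceil$, so that $b-1\le L/\Delta^2\le m/L^3$. Take $\tau$ uniform on $\{t_0,\dots,t_0+b-1\}$ and independent of $\theta$. Call the times $t_0<t<t_0+b$ inner and the others outer.

With $x=t_0/T$ we have $X(t)=c(t)\theta+\epsilon(t)$, where $c(t)=x-\mathbf 1_{\{t\le\tau\}}$. At outer times $c(t)$ does not depend on $\tau$, and the sum of $c^2(t)$ over these times is $m'=m-(b-1)x^2$. So the outer data are equivalent to an observation of $\sqrt{m'}\,\theta$ in standard normal noise. Let $\bar\theta$ be the posterior mean of $\theta$ given the outer data.

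Fix $\tau$ and let $P_\tau$ be the law of the data. Let $Q_\tau$ have the same outer data, but inner data $c(t)\bar\theta+\epsilon(t)$. Let $e\le b-1$ be the sum of $c^2(t)$ over the inner times. The chain rule for relative entropy gives
$$\tfrac e2E\|\theta-\bar\theta\|^2=\mathcal I(\theta;\text{inner}\mid\text{outer})+{\rm KL}(P_\tau,Q_\tau).$$
Hence by (6.1),
$${\rm KL}(P_\tau,Q_\tau)=\tfrac12\int_{m'}^{m'+e}[\Gamma(r)-\Gamma(m')]\,dr.$$
In this integral $r/m'\le1+2L^{-3}$. By Lemma 2(b),
$$\Gamma(r)-\Gamma(m')\le\frac{r\Gamma(r)-m'\Gamma(m')}{m'}\le\frac C{L^2}\Big(\Gamma(m')+\frac1{m'}\Big)\le\frac{C\Delta^2}{L^2}.$$
Thus ${\rm KL}(P_\tau,Q_\tau)\le C/L$. By Pinsker's inequality, replacing $P_\tau$ by $Q_\tau$ changes every risk by $o(1)$.

Under $Q_\tau$, given the outer data, only the components of the inner data along $\bar\theta$ are informative. They form the single sequence problem with known jump $\|\bar\theta\|$. The Bayes risk is therefore $ER_b(\|\bar\theta\|)$.

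The $\bar\theta_n$ are independent and $E\|\bar\theta\|^2=\Gamma(m')\le(1+o(1))\Delta^2$. Each lies in an interval of length $o(\Delta)$, so
$${\rm Var}(\bar\theta_n^2)\le E\big[(\bar\theta_n-E\bar\theta_n)^2(\bar\theta_n+E\bar\theta_n)^2\big]\le o(\Delta^2)\,E\bar\theta_n^2.$$
By Chebyshev's inequality there is $\eta\to0$ with $P(\|\bar\theta\|>(1+\eta)\Delta)\to0$. By Lemma 1(b) and (c),
$$ER_b(\|\bar\theta\|)\ge R((1+\eta)\Delta)-64/L-o(1)\ge R(\Delta)-o(1).\qquad\square$$

### 6.2 Proof of Theorem 2

#### 6.2.1 The window containing the change-point

Let $y(z)=T/(1+e^{-z})$ and let $y(z_\tau)=\tau$. Then $y'(z_\tau)=m$ and $|y''|\le y'$. Write $z_\tau/\delta-\xi=k^*+\alpha$, with $k^*$ an integer and $\alpha$ uniform on $[0,1)$. Then $t_{k^*}\le\tau\le t_{k^*+1}$. Since $\delta m\to\infty$,
$$t_{k^*+i}-\tau=(i-\alpha+o(1))\,\delta m,\qquad -1\le i\le2.\tag{6.2}$$
As $m\le\min(\tau,T-\tau)$, the index $k^*$ is admissible for $T$ large.

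The scores used for pooling at $k^*$ are ${\rm N}(\sqrt{m'}\,\theta,I_N)$, where $(1-3\delta)m\le m'\le m$ by (6.2). Since $\delta L\to0$, Lemma 2(b) gives $Nv(\sqrt{m'}\,\theta_\circ)\ge(1-o(1))m\Delta^2$. Let $\Pi$ and $K$ correspond to $k^*$ and let $D=\|\Pi\theta\|$. By Lemma 3,
$$D\ge(1-o_p(1))\Delta,\tag{6.3}$$
and with probability tending to 1,
$$\delta mD^2\ge\tfrac12L^{2.8},\qquad\frac K{\delta mD^2}\le\frac5{h\delta\sqrt m\,D}\le6L^{-0.2}.\tag{6.4}$$

#### 6.2.2 The scan selects $k^*$

There are at most $2\delta^{-1}\log T+1\le3L^{1.2}e^L$ admissible indices. For $k\ne k^*$ the mean is constant on $I_k$. By (3.1), $\max_{k\ne k^*}S_k<8L$ with probability tending to 1.

At $k^*$, given $\xi$ and $\Pi$, the vector $\Pi Z(I',I'')$ has a mean of norm $(\min(\alpha,1-\alpha)+o(1))\sqrt{\delta m}\,D$. Its noise has norm $O_p(\sqrt K)$. By (6.4),
$$S_{k^*}/(\delta mD^2)=\min(\alpha,1-\alpha)^2+o_p(1).$$
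Hence $S_{k^*}>8L$ with probability tending to 1. Since the loss is bounded, it suffices to analyze steps 3 and 4 with $k$ set equal to $k^*$.

#### 6.2.3 Reduction to a single sequence

Let $e_\pm$ be the average noise on $I_{k^*\pm1}$ and let $\zeta=\|\Pi e_-\|+\|\Pi e_+\|$. Given $\xi$, these averages are independent of $\Pi$. By (6.2) and (6.4),
$$\zeta=O_p\big(\sqrt{K/(\delta m)}\big)=O_p(L^{-0.1}D),\qquad|\hat\Delta-D|\le\zeta.\tag{6.5}$$

Condition on $\xi$ and on the data outside $I_{k^*}$. Since $\Pi\hat\theta=\hat\theta$, the $x(t)$ for $t\in I_{k^*}$ are independent unit variance normals with means
$$-\tfrac12\hat\Delta-\hat\Delta^{-1}\langle\hat\theta,\Pi e_-\rangle\quad(t\le\tau),\qquad\tfrac12\hat\Delta-\hat\Delta^{-1}\langle\hat\theta,\Pi e_+\rangle\quad(t>\tau).$$
These are within $\zeta$ of $\mp\hat\Delta/2$. Also $b-1\le\hat\Delta^{-2}\log L=o_p(\delta m)$. So with probability tending to 1 we have $\zeta\le\hat\Delta/4$ and $[\tau-b+1,\tau+b-1]\subset[t_{k^*},t_{k^*+1}]$. Both events are determined by the conditioning. Assume that they hold.

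By Lemma 1(a), the random partition separates $\hat\tau_0$ from $\tau$ with probability at most $E|\hat\tau_0-\tau|/b\le64/\log L$. We may thus replace $G$ by the block containing $\tau$.

The position of $\tau$ in this block is uniform and independent of the noise. Step 4 is the Bayes rule defining $R_b(\hat\Delta)$. It uses $b-1$ observations, whose law is within $\zeta\sqrt{b-1}$ in total variation of their law in the single sequence problem. The conditional risk is therefore at most
$$R_b(\hat\Delta)+\zeta\hat\Delta^{-1}\sqrt{\log L}+64/\log L.$$
By (6.3), (6.5) and Lemma 1(b) and (c), this is at most $R(\Delta)+o_p(1)$. We conclude by taking expectations, as the loss is bounded. $\square$

### 6.3 Proof of Theorem 3

Call $U$ feasible if it satisfies the constraints in (4.1). Then $m\Delta_*^2=N\inf v(U)$, with the infimum over feasible $U$.

**Proof of the upper bound.** On $\Theta$, $\sqrt m\,\theta_\circ$ is feasible and $\tau(T-\tau)/T\ge m$. By Lemma 2(b) the effective jump is at least $\Delta_*$. Apply Theorem 2 and Lemma 1(c).

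**Proof of the lower bound.** Assume $m\Delta_*^2\ge L^4$, so that $m\kappa^2\ge L^4$. If $s\le L^{2.5}$ then $a\ge L^{1.5}$, and $\omega\to1$ by Theorem 4(b). In this case apply Theorem 1 to a non-random $\theta$ with one non-zero coordinate, equal to $\kappa$.

Let $s>L^{2.5}$ and choose a feasible $U$ with $Nv(U)\le m\Delta_*^2+1$. Let
$$\pi=P(|U|\le h^{-1}),\qquad\chi=E(U^2;|U|>h^{-1}).$$
Let $U'$ have the law of $U$ given $|U|\le h^{-1}$, with $U'=0$ if $\pi=0$.

Let $B=2\sqrt L$. Estimate $U$ from $Y=U+Z$ by applying the posterior mean function of $U'$ and projecting the result onto $[Y-B,Y+B]$. When $|Z|\le B$, the projection does not increase the error, and the error is at most $2B$. Otherwise the error is at most $2|Z|$. Since $1-\pi\le h^2\chi$,
$$EU^2-v(U)\le\pi\,[EU'^2-v(U')]+4B^2h^2\chi+C/N.$$
As $B^2h^2\to0$ and $EU^2=\pi EU'^2+\chi$, it follows that
$$N[\chi+\pi v(U')]\le(1+o(1))\,m\Delta_*^2.\tag{6.6}$$

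Let $N'=\lfloor(1-\delta)\pi N\rfloor<N$. Let $\sqrt m\,\theta_n$, $n\le N'$, be independent copies of $\sqrt{1+2\delta}\,U'$. Let $\sqrt m\,\theta_N=\sqrt{(1+2\delta)N\chi}$, and let the other coordinates be zero. By (6.6), Lemma 2(b) and $h^{-1}=o(L^2)$, this prior satisfies the conditions of Theorem 1 with $\Delta=\Delta_*$. Since the loss is bounded, it remains to check that $\theta$ meets the constraints of $\Theta$ with probability tending to 1.

The number of non-zero coordinates among the first $N'$ has mean at most $(1-\delta)s$ and variance at most $s$. Since $\delta^2s\to\infty$, it is at most $s-1$ with probability tending to 1.

Let $\mathcal E=NEU^2\ge m\kappa^2$. The variable $m\|\theta\|^2$ has variance at most $Ch^{-2}\mathcal E$, and for $T$ large its mean is at least
$$(1+2\delta)[(1-\delta)\mathcal E-h^{-2}]\ge(1+\tfrac\delta2)\mathcal E.$$
Since $h^2\delta^2\mathcal E\ge L^{0.4}$, we have $P(\|\theta\|\ge\kappa)\to1$.

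**Proof of (b).** Multiplying $a$ by $r$ multiplies the feasible variables by $\sqrt r$. So by Lemma 2(b), $m\Delta_*^2$ is continuous in $\kappa$, and by Theorem 4(a) it is unbounded. Increase $\kappa$ until $m\Delta_*^2=L^4$. This shrinks $\Theta$, and the lower bound above applies because it did not use $m\ge L^2$. $\square$

### 6.4 Proof of Theorem 4

Let $Y=U+Z$. By the Cauchy–Schwarz inequality, for any function $c$ with $0<Ec^2(Y)<\infty$,
$$v(U)\ge[EUc(Y)]^2/Ec^2(Y).\tag{6.7}$$
Let $U_{q,a}$ equal $\pm\sqrt a$ with probability $q/2$ each, and 0 otherwise.

**Proof of (a).** The lower bound is (6.7) with $c(y)=y$. When $q=1$ it is attained by $U\sim{\rm N}(0,a)$. For $U_{q,a}$, the density $f$ of $Y$ and the posterior mean $g$ satisfy
$$f\ge e^{-a/2}\phi,\qquad g(y)f(y)=q\sqrt a\,e^{-a/2}\sinh(\sqrt a\,y)\,\phi(y).$$
Hence $v(U_{q,a})=\int(gf)^2/f\le q^2ae^{a/2}\sinh a$.

**Proof of (b).** The mean squared error of soft thresholding at level $\lambda$ is at most $e^{-\lambda^2/2}$ when the mean $u$ is zero. It has derivative $2uP(|u+Z|\le\lambda)$ in $u$, and tends to $1+\lambda^2$ as $|u|\to\infty$. It is thus at most $e^{-\lambda^2/2}+\min(u^2,1+\lambda^2)$, as in Donoho and Johnstone (1994). Hence
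$$v(U)\ge E(U^2-1-\lambda^2)_+-e^{-\lambda^2/2}.\tag{6.8}$$
For feasible $U$ and $\lambda^2=2\log\frac1q$, the right side is at least $q(a-2-\lambda^2)$.

**Proof of the upper bounds in (c).** Let $f_1(y)=\frac12[\phi(y-\sqrt a)+\phi(y+\sqrt a)]$. For $U_{q,a}$ we have $|g|\le\sqrt a\,qf_1/f$. For $q\le\frac12$ and $0\le\gamma\le1$,
$$\frac{v(U_{q,a})}{qa}\le\int f_1\min\Big(1,\frac{2qf_1}\phi\Big)\le(2q)^\gamma\int\Big(\frac{f_1}\phi\Big)^{1+\gamma}\phi\le(2q)^\gamma e^{a\gamma(1+\gamma)/2}.\tag{6.9}$$
The last step uses convexity. For $\rho\le1$ take $\gamma=\min(1,\frac{1-\rho}{2\rho})$.

For $\rho>1$ fix $0<\rho'<1$ and let $a'=2\rho'\log\frac1q$. Let $U$ equal $\pm\sqrt{a'}$ with probability $(q-q^2)/2$ each, and 0 with probability $1-q$. Put the remaining mass $q^2$ at a point chosen so that $EU^2=qa$. Revealing whether this point occurs can only increase the second moment of the posterior mean. So by (6.9),
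$$v(U)\le qa-(q-q^2)a'+o(qa').$$
Thus $\limsup\omega\le1-\rho'/\rho$. Let $\rho'\uparrow1$.

**Proof of the lower bounds in (c).** For $\rho>1$ apply (b). Let $\rho\le1$, let $U$ be feasible and let $H=2+8\log\frac1q$. If $E(U^2;U^2>H)\ge q/2$, then (6.8) with $\lambda^2=4\log\frac1q$ gives $v(U)\ge q/4-q^2$, which suffices. Otherwise, since $E(U^2;U^2>a-1)\ge q$,
$$P(U^2>a-1)\ge q/(2H).\tag{6.10}$$

Let $c(y)={\rm sign}(y)\mathbf 1_{\{|y|>t\}}$ with $t=x\sqrt{2\log(1/q)}$ and fixed $x\ge\sqrt\rho$. Let $Q=E[\bar\Phi(t-|U|);|U|\ge1]$. For $u\ge0$ we have $\bar\Phi(t+u)\le e^{-2tu}\bar\Phi(t-u)$. Hence
$$EUc(Y)\ge Q/2,\qquad Ec^2(Y)\le2Q+2\bar\Phi(t-1).$$
By (6.7), $v(U)\ge Q^2/[8Q+8\bar\Phi(t-1)]$, and this bound increases with $Q$. By (6.10),
$$Q\ge q^{1+(x-\sqrt\rho)^2+o(1)},\qquad\text{while }\ \bar\Phi(t-1)=q^{x^2+o(1)}.$$
For $\rho\le\frac13$, the choice $x=2\sqrt\rho$ gives $v(U)\ge q^{2-2\rho+o(1)}$. For $\frac13\le\rho\le1$, the choice $x=\frac{1+\rho}{2\sqrt\rho}$ gives $v(U)\ge q^{1+(1-\rho)^2/(4\rho)+o(1)}$. Divide by $qa=q^{1+o(1)}$. $\square$

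### 6.5 Proof of Theorem 5

There are at most $T^4$ triples $(A,I,B)$. By (3.1), except with probability $T^4e^{-5L}\le1/T$, every significant window covers a change-point. We work on this event.

For $i\in\{j-1,j,j+1\}\cap[1,J]$ let $\ell_i=\lfloor m_iL^{-1.3}\rfloor$. Consider $I=(\tau_i-\ell_i,\tau_i+\ell_i]$, with $A$ and $B$ extending to $\tau_{i-1}$ and $\tau_{i+1}$. As in Section 6.2.1, $D=\|\Pi\theta^i\|\ge(1-o_p(1))\Delta_i$ and $K/(\ell_iD^2)=O_p(L^{-0.1})$. Hence $S(A,I,B)=(\frac12+o_p(1))\ell_iD^2$, and $I$ is significant with probability tending to 1.

In that case some kept window meets $I$ and has length at most $2\ell_i$. The only change-point it can cover is $\tau_i$, so its midpoint is within $\ell_i$ of $\tau_i$. Kept windows are disjoint and each covers a change-point. Therefore the windows for $j-1$, $j$ and $j+1$ are consecutive, and the window for $j$ is the first if $j=1$ and the last if $j=J$.

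Let $x=\tau_j$ and $y=\tau_{j\pm1}$. Their preliminary estimates have errors at most $L^{-1.3}|y-x|=o(\delta|y-x|)$. Outside a set of $(\xi_1,\xi_2)$ of probability $o(1)$, no perturbation of this size alters $d$ or the selected grid point. So with probability tending to 1, step 3 uses the interval $(r(\tau_j,\tau_{j-1}),r(\tau_j,\tau_{j+1})]$, which is independent of the data.

Since $d\le2\delta|y-x|$, the point $r(x,y)$ lies between $x$ and $y$ and within $8\delta|y-x|$ of $y$. The interval thus covers only $\tau_j$, and its value of $m$ lies in $[(1-8\delta)m_j,m_j]$. By Lemma 2(b) its effective jump is $(1-o(1))\Delta_j$. Apply Theorem 2 and Lemma 1(c). $\square$

## Appendix A: Proofs of Lemma 1, (2.2) and (2.3)

(a) The process $\exp(-\frac\Delta4\sum_{\tau<t\le\tau+l}x(t)+\frac{l\Delta^2}{32})$, $l\ge0$, is a supermartingale. If $\hat\tau_0\ge\tau+i$ then it reaches $e^{i\Delta^2/32}$, which has probability at most $e^{-i\Delta^2/32}$. The left side of $\tau$ is symmetric. Summing over $i\ge1$ bounds the expectation.

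(b) A Bayes risk is at most the minimax risk. For the other inequality, compute $\hat\tau_0$ and partition $\mathbf Z$ into blocks of length $b$ with a uniform shift. Apply the Bayes rule of the block containing $\hat\tau_0$. Had we used the block containing $\tau$, the risk would be $R_b(\Delta)$ for every $\tau$. By (a) the two blocks differ with probability at most $64/(b\Delta^2)$.

(c) Adding noise and rescaling reduces $\Delta$, which gives monotonicity. A block has $b-1$ informative observations, so $R_b((1-\eta)\Delta)\le R_b(\Delta)+\eta\Delta\sqrt{b-1}$. Apply (b) with $b=\lceil1/(\eta\Delta^2)\rceil$. $\square$

By (b), $R=\lim_bR_b$. For the no error loss the Bayes rule maximizes the likelihood. On the two sides of $\tau$, the log likelihood ratios are independent random walks with ${\rm N}(-\Delta^2/2,\Delta^2)$ steps. So $1-R(\Delta)$ is the probability that both stay negative, and (2.2) follows from Corollary 8.44 of Siegmund (1985). This is the calculation in Chan (2023).

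In (2.3), the upper bound is (a). The lower bound is the Bayes error for testing $\tau=0$ against $\tau=2r+1$.

## Appendix B: Proof of Lemma 2

(a) Let $f$ be the density of $Y$, $\bar Z=E(Z\mid Y)$ and $v=v(U)$. Differentiating under the integral gives
$$\frac{f'}{f}(Y)=-\bar Z,\qquad g'(Y)=E[(Z-\bar Z)^2\mid Y],\qquad g''(Y)=-E[(Z-\bar Z)^3\mid Y].$$
These variables have finite moments of all orders. So $gg'f$ and its derivative are integrable, and $\int(gg'f)'=0$. That is,
$$A:=E[g'(Y)^2]=E\big[g(Y)\,Z\,(Z-\bar Z)^2\big].$$
Split according to whether $|Z|\le B:=2\sqrt L$. By Hölder's inequality,
$$A\le B\sqrt{vA}+C\sqrt v\,P(|Z|>B)^{1/4}\le\tfrac12A+2Lv+C\sqrt{v/N}.$$
This proves (a).

(b) Let $\psi(r)=v(\sqrt r\,U)=r[EU^2-M(r)]$. By (6.1), $\psi(r)/r$ is non-decreasing and $r\psi'(r)=\psi(r)+A_r$, where $A_r$ is the quantity $A$ for $\sqrt r\,U$. By (a), $r\psi'(r)\le CL[\psi(r)+N^{-1}]$. Integrate from 1 to $r$. $\square$

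## Appendix C: Proof of Lemma 3

Let $U=u_\circ$ and $Y=U+Z$, with $f$ and $g$ as in Appendix B. Let
$$\bar g(Y)=E(U\mid\lfloor Y/h\rfloor),\qquad\bar v=E\bar g^2(Y),\qquad W=U-\bar g(Y).$$
The variable $U-h\lfloor Y/h\rfloor$ is bounded in absolute value by $|Z|+1$, and $W$ is this variable minus a conditional mean of it. By the Cauchy–Schwarz and Jensen inequalities,
$$Ee^{W^2/32}\le Ee^{(|Z|+1)^2/8}\le C.\tag{C.1}$$

**Proof of $N\bar v=(1-o(1))V$.** We have $v(U)-\bar v=E[g(Y)-\bar g(Y)]^2$. Let $H(y)=E(e^{h|Z|}\mid Y=y)$. Call a bin $[ih,(i+1)h)$ good if it contains a point $y$ with $H(y)\le e$. For such $y$ and $|z|\le h$,
$$f(y+z)/f(y)=E(e^{-zZ-z^2/2}\mid Y=y)\in[e^{-3/2},e].$$
On any bin, $\bar g$ is an average of $g$, so $(g-\bar g)^2\le h\int_{\rm bin}g'^2$. Hence on a good bin,
$$\int_{\rm bin}(g-\bar g)^2f\le e^{5/2}h^2\int_{\rm bin}g'^2f.$$
By Lemma 2(a), the good bins contribute at most $Ch^2L(V+1)/N=o(V/N)$.

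By the Markov and Jensen inequalities, the other bins have total probability at most
$$P(H(Y)>e)\le e^{-1/h^2}Ee^{|Z|/h}\le2e^{-1/(2h^2)}.$$
Since $g(Y)-\bar g(Y)=E(W\mid Y)$, by (C.1) they contribute at most $Ce^{-1/(4h^2)}=o(1/N)$.

**Proof of the bound on $\|\Pi u\|$.** Let $Y_n$ be the scores. The vector with coordinates $\bar g(Y_n)$ lies in the range of $\Pi$, so
$$\|\Pi u\|^2\ge\Sigma:=\sum_n[2u_n\bar g(Y_n)-\bar g^2(Y_n)],\qquad E\Sigma=N\bar v.$$
The summands are independent. Hence ${\rm Var}(\Sigma)$ is $N$ times the expected conditional variance, given $U$, of
$$\bar g(Y)(U+W)=U^2-W^2.$$

Let $B=8\sqrt L$. When $|U|\le2B$, bound the conditional variance by the conditional mean of $\bar g^2(Y)(U+W)^2$. When $|U|>2B$, bound it by the conditional mean of $W^4$, and note that $|W|\le B$ then implies $|\bar g(Y)|\ge B$. In both cases the integrand is at most $9B^2\bar g^2(Y)$ on $\{|W|\le B\}$, and at most $16W^4$ on $\{|W|>B\}$. By (C.1),
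$${\rm Var}(\Sigma)\le9B^2V+CNe^{-B^2/64}\le C(LV+1)=o(V^2).$$
Chebyshev's inequality gives $\|\Pi u\|^2\ge(1-o_p(1))V$.

**Proof of the bound on $K$.** With probability tending to 1, $\max_n|Y_n-u_n|\le2\sqrt L$ and $\|\Pi u\|\ge L^2/2$. Then the values $u_n$ in one group differ by at most $4\sqrt L+1$. So for $T$ large,
$$\max_n|Y_n|\le\|\Pi u\|+6\sqrt L+1\le2\|\Pi u\|.$$
Hence $K\le4\|\Pi u\|/h+2\le5\|\Pi u\|/h$. $\square$

## References

Chan, H.P. (2023). Minimizing change-point estimation error. arXiv preprint.

Chan, H.P. and Walther, G. (2015). Optimal detection of multi-sample aligned sparse signals. *Ann. Statist.* **43** 1865–1895.

Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* **32** 962–994.

Donoho, D. and Jin, J. (2009). Feature selection by higher criticism thresholding achieves the optimal phase diagram. *Phil. Trans. R. Soc.* A **367** 4449–4470.

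Donoho, D. and Johnstone, I. (1994). Ideal spatial adaptation by wavelet shrinkage. *Biometrika* **81** 425–455.

Enikeeva, F. and Harchaoui, Z. (2019). High-dimensional change-point detection under sparse alternatives. *Ann. Statist.* **47** 2051–2079.

Guo, D., Shamai, S. and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inf. Theory* **51** 1261–1282.

Guo, D., Wu, Y., Shamai, S. and Verdú, S. (2011). Estimation in Gaussian noise: properties of the minimum mean-square error. *IEEE Trans. Inf. Theory* **57** 2371–2385.

Hinkley, D.V. (1970). Inference about the change-point in a sequence of random variables. *Biometrika* **57** 1–17.

Ibragimov, I.A. and Has'minskii, R.Z. (1981). *Statistical Estimation: Asymptotic Theory*. Springer, New York.

Ignatiadis, N., Saha, S., Sun, D.L. and Muralidharan, O. (2023). Empirical Bayes mean estimation with nonparametric errors via order statistic regression on replicated data. *J. Amer. Statist. Assoc.* **118**.

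Kaul, A., Fotopoulos, S.B., Jandhyala, V.K. and Safikhani, A. (2021). Inference on the change point under a high dimensional sparse mean shift. *Electron. J. Statist.* **15**.

Liu, H., Gao, C. and Samworth, R. (2021). Minimax rates in sparse, high-dimensional change point detection. *Ann. Statist.* **49** 1081–1112.

Moen, P.A.J., Glad, I.K. and Tveten, M. (2024). Efficient sparsity adaptive changepoint estimation. *Electron. J. Statist.* **18**.

Pilliat, E., Carpentier, A. and Verzelen, N. (2023). Optimal multiple change-point detection for high-dimensional data. *Electron. J. Statist.* **17**.

Siegmund, D. (1985). *Sequential Analysis: Tests and Confidence Intervals*. Springer, New York.

Verzelen, N., Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. *Ann. Statist.* **51**.

Wang, R. and Shao, X. (2023). Dating the break in high-dimensional data. *Bernoulli* **29**.

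Wang, T. and Samworth, R. (2018). High dimensional change point estimation via sparse projection. *J. Roy. Statist. Soc.* B **80** 57–83.
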